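\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{{\bf u}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bU}{{\bf U}}
\newcommand{\oU}{\overline{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ff}{{\bf f}}
\newcommand{\ee}{{\bf e}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Stretched Exponential Growth in Axially Symmetric Non-resistive Magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study axially symmetric solutions of viscous, non-resistive, incompressible magnetohydrodynamics in $\mathbb R^3$ with a swirl-free velocity and a purely swirling magnetic field. Lei proved that they are global and that their $H^2$ norm grows at most triple exponentially. Under the same hypotheses we reduce the bound to $e^{o(t^{5/6})}$ and show that the velocity stays bounded in $H^2$. For arbitrary $H^2$ data with this symmetry we obtain $e^{o(t)}$. The stretched exponential form is optimal: for generic smooth data the $H^2$ norm of the magnetic field exceeds $e^{t^{1/1000}}$ at arbitrarily large times.
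\end{abstract}

\section{Introduction}

Magnetohydrodynamics (MHD) describes a conducting fluid coupled to a magnetic field. In a perfect conductor the field lines move with the fluid, and nothing smooths the small scales created by this motion. So even when solutions are known to stay regular, it remains to understand how fast small scales appear.

We consider this question for the viscous, non-resistive system in $\mathbb R^3$:
\begin{equation}\label{MHD}
\begin{cases}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla p=\Delta\bu+(\nabla\times\bB)\times\bB,\\
\partial_t\bB=\nabla\times(\bu\times\bB),\\
\nabla\cdot\bu=\nabla\cdot\bB=0.
\end{cases}
\end{equation}
We call $(\bu_0,\bB_0)\in H^2$ \emph{admissible} if both fields are axially symmetric and divergence-free, and $u_0^\theta=B_0^r=B_0^z=0$. Put
\[
E_2(t)=\|\bu(t)\|_{H^2}^2+\|\bB(t)\|_{H^2}^2+\int_0^t\|\nabla\bu\|_{H^2}^2\,ds.
\]
Lei \cite{Lei} proved that admissible data with $B_0^\theta/r\in L^\infty$ have a unique global solution, with the bound $E_2(t)\lesssim\exp\exp\exp(Ct^{5/4})$. Ai and Li \cite{AL} showed that the condition on $B_0^\theta/r$ is not needed for global existence.

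Our first theorem shows that the growth is always slower than a single exponential.

\begin{thm}\label{upper}
Let $(\bu_0,\bB_0)$ be admissible and let $B_0^\theta/r\in L^q$, where $6\le q\le\infty$. (For $q=6$ this holds automatically.) Then the global solution of \eqref{MHD} satisfies
\[
E_2(t)\le e^{o(t^\alpha)},\qquad \alpha=\frac56+\frac{2}{3(q-2)},
\]
and $\|\bu(t)\|_{H^1}+\|\nabla\bu(t)\|_{L^\infty}\to0$ as $t\to\infty$. In the case $q=\infty$ considered in \cite{Lei}, one has
\[
E_2(t)\le e^{o(t^{5/6})},\qquad \sup_{t\ge0}\|\bu(t)\|_{H^2}<\infty,\qquad \int_1^\infty\|\nabla\bu\|_{L^\infty}^6\,dt<\infty.
\]
\end{thm}

The proof compares two estimates for the strain at a large distance $r$ from the axis. Let $q=\infty$. Since $B^\theta/r$ is transported, the magnetic tension is $O(r)$, and interpolation gives roughly $|\nabla\bu|\lesssim r^{1/4}\|\nabla\bu\|_{L^2}^{1/2}$. On the other hand, the magnetic energy is spread along circles of length $2\pi r$, so the strain it induces is $O(r^{-1/2})$. The smaller of the two bounds never exceeds $\|\nabla\bu\|_{L^2}^{1/3}$.

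As the velocity decays, one might expect the magnetic field to obey a polynomial bound. Our second theorem disproves this. For $m\in\{2,3,\dots,\infty\}$, let $X^m$ be the space of admissible data in $H^m$ with $B_0^\theta/r\in L^\infty$. With its natural norms it is a Banach space, or a Fr\'echet space if $m=\infty$.

\begin{thm}\label{lower}
{\rm (i)} For all admissible data with $\bB_0\ne0$, one has $\|\bB(t)\|_{H^2}\to\infty$ as $t\to\infty$.

{\rm (ii)} For each $m\in\{2,3,\dots,\infty\}$, the data for which
\[
\limsup_{t\to\infty}\,e^{-t^{1/1000}}\|\bB(t)\|_{H^2}=\infty
\]
form a dense $G_\delta$ subset of $X^m$. In particular they include arbitrarily small smooth data.
\end{thm}

Thus the fastest growth in Lei's class is of stretched exponential type. If $\gamma_*$ is the infimum of all $\gamma$ such that every solution in that class has $E_2(t)=O(e^{t^\gamma})$, then $10^{-3}\le\gamma_*\le5/6$. We do not determine $\gamma_*$. The lower exponent has not been optimized, and Remark \ref{ring} explains where the upper one comes from.

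Let us mention some related work. Lei's existence theorem has been extended to vertical viscosity \cite{JYZ}, to small swirl in the resistive case \cite{Liu}, and to the MHD--Boussinesq system \cite{Pan}. For \eqref{MHD}, the best earlier estimate known to us is $\int_0^t\|\nabla\bu\|_{L^\infty}ds\lesssim\exp(Ct^{5/4})$ \cite{Lei,AL}, from which one can derive a double exponential bound for $E_2$. More is known for the two-dimensional Boussinesq equations without diffusivity. On bounded domains, the bounds $e^{Ct^2}$, $e^{Ct}$ and $e^{o(t)}$ for the density gradient were proved in \cite{Ju}, \cite{KW} and \cite{KMZ}. Under symmetry and sign conditions, Kiselev, Park and Yao \cite{KPY} obtained a stretched exponential upper bound and algebraic lower bounds. From \cite{KMZ,KPY} we take the idea that finite total dissipation limits the strain and also forces small scales. The relative energy in Section 4 is in the spirit of \cite{BC,FH}. For Baire arguments in problems of norm growth, see \cite{DE}.

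The paper is organized as follows. Section 2 recalls the structure of the equations and bounds $E_2$ by the accumulated strain. Theorems \ref{upper} and \ref{lower} are proved in Sections 3 and 4. The Appendix constructs a Stokes flow used in Section 4.

\section{Axially Symmetric MHD and A Conditional Estimate}

Write $x=(x_1,x_2,z)$, $x_h=(x_1,x_2,0)$ and $r=|x_h|$, and let $\ee_r,\ee_\theta,\ee_z$ be the cylindrical frame. We abbreviate $\|\cdot\|_{L^q(\mathbb R^3)}$ to $\|\cdot\|_q$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ may depend on the data but not on time.

Solutions with admissible data have the form $\bu=u^r\ee_r+u^z\ee_z$, $\bB=B^\theta\ee_\theta$, with components depending only on $(t,r,z)$. As in \cite{Lei}, set
\[
\Pi=\frac{B^\theta}{r},\qquad \omega^\theta=\partial_zu^r-\partial_ru^z,\qquad\Omega=\frac{\omega^\theta}{r}.
\]
With $\rho=\Pi^2$ and $\ff=\nabla\cdot(\bB\otimes\bB)=-\rho x_h$, system \eqref{MHD} becomes
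\begin{equation}\label{axi}
\partial_t\bu+\bu\cdot\nabla\bu+\nabla P=\Delta\bu-\rho x_h,\qquad \partial_t\Pi+\bu\cdot\nabla\Pi=0,\qquad\nabla\cdot\bu=0.
\end{equation}
Since $\Pi=-\ee_r\cdot(\ee_\theta\cdot\nabla)\bB$ and the frame does not depend on $r,z$, we have
\begin{equation}\label{PiH1}
\|\Pi\|_{6}\lesssim\|\Pi\|_{H^1}\lesssim\|\bB\|_{H^2}.
\end{equation}

Throughout the paper,
\[
D(t)=\|\nabla\bu(t)\|_2,\qquad M(t)=\|\nabla\bu(t)\|_\infty .
\]
The distribution function of $\Pi$ is conserved, and $|\ff|=|\Pi||\bB|$. Together with the energy law, this gives
\begin{equation}\label{energy}
\|\bu\|_2^2+\int r^2\rho\,dx+\int_0^tD^2ds\lesssim1,\qquad \|\ff\|_1+\|\ff\|_{3/2}\lesssim1.
\end{equation}
We will use Duhamel's formula
\begin{equation}\label{duh}
\bu(t)=e^{(t-t')\Delta}\bu(t')+\int_{t'}^te^{(t-s)\Delta}\mathbb P(\ff-\bu\cdot\nabla\bu)\,ds,
\end{equation}
where $\mathbb P$ is the Leray projection. By the classical estimate for the Oseen kernel, the kernel of $\nabla e^{t\Delta}\mathbb P$ is bounded by $C(\sqrt t+|x|)^{-4}$. So this operator has norm $O(t^{-3/4})$ from $L^{3/2}$ to $L^2$ and from $L^6$ to $L^\infty$, and norm $O(t^{-5/4})$ from $L^1$ to $L^2$.

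The existence statement below is due to \cite{Lei,AL}. We recall the argument because we need its uniformity.

\begin{prop}\label{basic}
Admissible data have a unique global solution with $(\bu,\bB)\in C([0,T];H^2)$ and $\bu\in L^2(0,T;H^3)$ for all $T$. It is smooth if the data lie in $H^\infty$. The function $t^{3/4}M(t)$ is bounded on bounded intervals, and
\begin{equation}\label{cond}
E_2(t)\lesssim(1+t)^2\exp\Big(C\int_0^tM\,ds\Big).
\end{equation}
If a sequence of admissible data converges weakly in $H^2$, then at each time the solutions converge weakly in $H^2$ to the solution with the limiting data.
\end{prop}

\begin{proof}
For $m\ge2$, divergence-free $H^m$ data have a unique local solution in $C_tH^m$, with $\bu\in L^2_tH^{m+1}$, for a time depending only on their norm \cite{FMRR}. Suppose first that the data are in $H^\infty$. The energy estimates for $\Omega$ and $\omega^\theta$ are
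\begin{gather*}
\frac d{dt}\|\Omega\|_2^2+\|\nabla\Omega\|_2^2\le\|\Pi_0\|_4^4,\\
\frac d{dt}\|\omega^\theta\|_2^2\le2\|u^r/r\|_\infty\|\omega^\theta\|_2^2+\|\bB\|_\infty^2\|\Pi_0\|_2^2 .
\end{gather*}
Moreover $\|u^r/r\|_\infty^2\lesssim\|\Omega\|_2\|\nabla\Omega\|_2$ (see \cite{AHK,Lei}), and $\|\bB\|_\infty\le\|\bB_0\|_\infty\exp\int_0^t\|u^r/r\|_\infty$. Hence $D$, $\|\bB\|_\infty$ and $\|\ff\|_6$ are bounded for $t\le T$ by a constant $C_T$ depending only on $T$ and the $H^2$ norm of the data. By \eqref{duh},
\[
M(t)\le C_Tt^{-3/4}+C_T\int_0^t(t-s)^{-3/4}M(s)\,ds,
\]
so $M(t)\le C_Tt^{-3/4}$ by the singular Gronwall inequality. The standard $H^m$ energy estimate has Gronwall coefficient $C(1+M+\|\bB\|_\infty^2)$. The solution is therefore global and smooth.

Let $V=\int_0^tM$. The transport equations give $\|\bB\|_\infty+\|\nabla\Pi\|_2\lesssim e^{V}$. Thus $\|\nabla\ff\|_2\lesssim\|\Pi\|_4^2+\|\bB\|_\infty\|\nabla\Pi\|_2\lesssim e^{2V}$. Using $\|\nabla h\|_4^2\lesssim\|h\|_\infty\|\nabla^2h\|_2$, we also have
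\begin{gather*}
\frac d{dt}\|\nabla^2\bu\|_2^2+\|\nabla^3\bu\|_2^2\lesssim M\|\nabla^2\bu\|_2^2+\|\nabla\ff\|_2^2,\\
\frac d{dt}\|\nabla^2\bB\|_2\lesssim M\|\nabla^2\bB\|_2+\|\bB\|_\infty\|\nabla^3\bu\|_2 .
\end{gather*}
Integrating these in order proves \eqref{cond}.

The $L^2$ energy estimate for the difference of two solutions has Gronwall coefficient $C(M+\|\nabla\bB\|_3^2)$. This gives uniqueness among solutions with $E_2$ locally bounded. It also shows that solutions with mollified data converge, with $\nabla\bu$ converging in $L^2(0,T;L^\infty)$ by interpolation. So the bounds extend to all admissible data. The last assertion follows from these bounds, the Aubin--Lions lemma and uniqueness.
\end{proof}

\section{Proof of Theorem \ref{upper}}

We first show that
\begin{equation}\label{Dzero}
D(t)\to0\qquad\text{as }t\to\infty.
\end{equation}
Since $\|\bu\cdot\nabla\bu\|_{3/2}\lesssim D^2$, \eqref{energy} and \eqref{duh} give
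\[
D(t)\le D(t')+C_0\int_{t'}^t(t-s)^{-3/4}(1+D(s)^2)\,ds.
\]
Given $0<\eta<1/3$, choose $h>0$ with $8C_0h^{1/4}\le\eta$. If $D(t')\le\eta$, then $D\le2\eta$ on $[t',t'+h]$ by continuity. As $D\in L^2(0,\infty)$, every sufficiently late interval of length $h$ contains such a $t'$. This proves \eqref{Dzero}.

For $t\ge1$ define
\[
D^*(t)=\sup_{0<h\le1}\frac1h\int_{t-h}^tD(s)\,ds .
\]
Then $D^*$ is bounded and tends to zero. By the Hardy--Littlewood maximal theorem, $D^*\in L^2(1,\infty)$.

Let $x$ be a point at distance $r$ from the axis. For $R\le r/2$, the ball of radius $R$ about $x$ subtends an angle $O(R/r)$. So every axially symmetric function $g\ge0$ satisfies
\begin{equation}\label{ball}
\int_{|x'-x|<R}g\,dx'\lesssim\frac R{r+R}\|g\|_1\qquad\text{for all }R>0.
\end{equation}
For $0<a\le1$ and $t\ge1$, put
\[
I_a[g]=\int_{t-a^2}^t\int\frac{|x_h'|\,g(s,x')}{(\sqrt{t-s}+|x-x'|)^4}\,dx'ds .
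\]
The following lemma controls the strain produced by the magnetic tension.

\begin{lem}\label{force}
Let $g$ be axially symmetric with $0\le g\le\rho$, and let $G=\sup_s\|g(s)\|_3$. Then
\begin{equation}\label{Ia}
I_a[g]\lesssim G^{3/4}.
\end{equation}
If also $g\le k^2$ with $k\ge1$, then, with constants independent of $k$,
\begin{equation}\label{Ib}
I_a[g]\lesssim k^2(1+r)a,\qquad\text{and}\qquad I_a[g]\lesssim kr^{-1/2}\quad\text{if }r\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathfrak m(R)=\sup_s\int_{|x'-x|<R}|x_h'|\,g\,dx'$. The kernel is at most $4\int R^{-5}dR$, taken over $R>\max(\sqrt{t-s},|x-x'|)$. Therefore
\[
I_a[g]\lesssim\int_0^\infty\min(a,R)^2R^{-5}\,\mathfrak m(R)\,dR .
\]
By \eqref{ball}, H\"older's inequality and \eqref{energy},
\[
\int_{|x'-x|<R}g\lesssim R^2\Big(\frac R{r+R}\Big)^{1/3}G,\qquad\int_{|x'-x|<R}|x_h'|^2g\lesssim\frac R{r+R}.
\]
Put $\lambda=R^{1/3}(r+R)^{2/3}$. Using either $|x_h'|\le r+R$ or the Cauchy--Schwarz inequality, we get
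\[
R^{-2}\mathfrak m(R)\lesssim\min(\lambda G,\ \lambda^{-1}G^{1/2}).
\]
Since $dR/R\le3\,d\lambda/\lambda$, integration gives \eqref{Ia}.

Now let $g\le k^2$. We always have $\mathfrak m(R)\le\sup_s\|\ff\|_1\lesssim1$. Treating $R\le1$ and $R\ge1$ separately, we find $\mathfrak m(R)\lesssim k^2(1+r)R^3$. This gives the first bound in \eqref{Ib}. If $r\ge1$ and $R\le r/2$, the energy also gives $\mathfrak m(R)\lesssim R/r^2$. Hence
\[
I_a[g]\lesssim\int_0^{r/2}\min(k^2r,\ r^{-2}R^{-2})\,dR+\int_{r/2}^\infty R^{-3}dR\lesssim kr^{-1/2}.\qedhere
\]
\end{proof}

Let $t\ge2$ and $t'\in[t-a^2,t-a^2/2]$. Apply Jensen's inequality, and then \eqref{ball} to $|\nabla\bu|^2$ with $R=a,2a,3a,\dots$. This gives
\[
|e^{(t-t')\Delta}\nabla\bu(t')|^2(x)\lesssim a^{-2}(r+a)^{-1}D(t')^2 .
\]
Also $\|\bu\cdot\nabla\bu\|_6\lesssim DM$. Averaging \eqref{duh} over $t'$, we obtain
\begin{equation}\label{point}
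|\nabla\bu(t,x)|\lesssim\frac{D^*(t)}{a\sqrt{r+a}}+I_a[\rho]+\int_{t-a^2}^t(t-s)^{-3/4}D(s)M(s)\,ds .
\end{equation}
Take first for $a$ a small constant. By \eqref{Ia} and the boundedness of $D$, we get $M(t)\le C+\frac12\sup_{[t-1,t]}M$. Hence $M$ is bounded on $[1,\infty)$. It follows that the last term of \eqref{point} is $O(D^*(t))$ for every $a\le1$.

The key estimate is that, uniformly in $k\ge1$ and $t\ge2$,
\begin{equation}\label{key}
M(t)\lesssim k\,D^*(t)^{1/3}+\big\|\Pi_0\one_{\{|\Pi_0|>k\}}\big\|_6^{3/2}.
\end{equation}
To prove it, let $\eta=D^*(t)^{1/3}$. If $\eta=0$ then $\bu(t)=0$, and if $k\eta\ge1$ we use the boundedness of $M$. So assume $0<k\eta<1$. Split $\rho=\rho\one_{\{\rho\le k^2\}}+\rho\one_{\{\rho>k^2\}}$. By \eqref{Ia} and conservation of the distribution of $\Pi$, the second part contributes the last term of \eqref{key}. For the first part we use \eqref{Ib}, and we choose $a$ depending on $x$. The sum of this contribution and the first term of \eqref{point} is then bounded by a constant times
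\[
\begin{array}{lll}
(k\eta)^{3/2}+k\eta&\text{if }r\le1,&\text{with }a=\eta/k,\\[1mm]
k\eta^2r^{1/2}+k\eta&\text{if }1\le r\le\eta^{-2},&\text{with }a=\eta/(kr),\\[1mm]
\eta^3+kr^{-1/2}&\text{if }r\ge\eta^{-2},&\text{with }a=1.
\end{array}
\]
Each expression is at most $2k\eta$. This proves \eqref{key}.

Letting $t\to\infty$ and then $k\to\infty$ in \eqref{key} shows that $M(t)\to0$. If $6<q<\infty$, the last term of \eqref{key} is $O(k^{(6-q)/4})$. For large $t$ we choose $k=(D^*)^{-4/(3q-6)}$ and obtain
\[
M\lesssim(D^*)^\nu,\qquad\nu=\frac{q-6}{3(q-2)}.
\]
If $q=\infty$, a fixed large $k$ gives the same with $\nu=1/3$. Thus $M\in L^{2/\nu}(1,\infty)$ when $q>6$. Note that $1-\nu/2=\alpha$. H\"older's inequality on $[T,t]$ with $T$ large, or $M\to0$ when $q=6$, now gives
\[
\int_0^tM\,ds=o(t^\alpha).
\]
By \eqref{cond}, $E_2(t)\le e^{o(t^\alpha)}$.

It remains to estimate the velocity. Since $\ff-\bu\cdot\nabla\bu=\nabla\cdot(\bB\otimes\bB-\bu\otimes\bu)$, \eqref{energy} and \eqref{duh} give, for any $K>0$,
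\[
\|\bu(t)\|_2\le K^{1/2}D(t)+\|e^{K\Delta}\bu(t)\|_2\le K^{1/2}D(t)+\|e^{t\Delta}\bu_0\|_2+CK^{-1/4}.
\]
Hence $\|\bu(t)\|_{H^1}\to0$.

Finally let $q=\infty$ and $t\ge1$. Then $\|\ff\|_2$, $\|\bu\|_\infty$ and $\|\bu\cdot\nabla\bu\|_2$ are bounded. Testing \eqref{axi} with $\partial_t\bu$ gives $\int_t^{t+1}\|\partial_t\bu\|_2^2\lesssim1$. From $\partial_t\ff+\bu\cdot\nabla\ff=-\rho u^r\ee_r$ we have
\begin{equation}\label{ft}
\|\partial_t\ff\|_{\dot H^{-1}}\le C\|\bu\|_\infty(\|\ff\|_2+\|\rho\|_{6/5})
\end{equation}
with an absolute constant. Differentiating \eqref{axi} in time, we get $\frac d{dt}\|\partial_t\bu\|_2^2\lesssim\|\partial_t\bu\|_2^2+1$. So $\|\partial_t\bu\|_2$ is bounded for $t\ge2$, and by the equation so is $\|\Delta\bu\|_2$. This finishes the proof of Theorem \ref{upper}.\qed

\begin{rem}\label{ring}
The following heuristic is not used in the proofs. A ring of radius $R\gg1$ and thickness $R^{-3/2}$ on which $\Pi\simeq1$ has energy of order one. It induces a strain $R^{-1/2}$ and, up to logarithms, contracts in a time $t\simeq R^3$. The accumulated strain is then $t^{5/6}$. We do not know whether such rings can form from $H^2$ data and remain coherent.
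\end{rem}

\section{Proof of Theorem \ref{lower}}

\begin{proof}[Proof of {\rm(i)}]
Suppose that $\|\bB(t_n)\|_{H^2}$ is bounded along a sequence $t_n\to\infty$. Then $\Pi(t_n)$ is bounded in $H^1$ by \eqref{PiH1}. Summing the Gagliardo--Nirenberg inequality over unit cubes $K$ gives
\[
0<\|\Pi_0\|_4^4\lesssim\|\Pi(t_n)\|_{H^1}^3\sup_K\|\Pi(t_n)\|_{L^2(K)} .
\]
So there are cubes $K_n$ with $\int_{K_n}\rho(t_n)\ge c>0$. By \eqref{energy} they stay at a bounded distance from the axis. After translations in $z$, a subsequence of $\rho(t_n)$ converges in $L^1_{\rm loc}$ to some nonzero $\rho_*\in L^1$.

Test the translated equation \eqref{axi} on $[t_n,t_n+1]$ with a divergence-free $\varphi\in C_c^\infty$. By Theorem \ref{upper}, all terms containing $\bu$ tend to zero. So does $\frac d{dt}\int\rho x_h\cdot\varphi=\int\rho\,\bu\cdot\nabla(x_h\cdot\varphi)$. Hence $\int\rho_*x_h\cdot\varphi=0$, that is, $\rho_*x_h$ is curl-free. This forces $\partial_z\rho_*=0$ off the axis, which is impossible for a nonzero integrable function.
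\end{proof}

Part (ii) rests on a finite-time construction.

\begin{prop}\label{inflate}
There are admissible data $(0,\bB_0^N)\in C_c^\infty$, tending to zero in $X^\infty$ as $N\to\infty$, whose solutions satisfy $\|\bB^N(N^{996})\|_{H^2}\ge e^{N/5}$ for large $N$.
\end{prop}

\begin{proof}[Proof of {\rm(ii)}]
For $k\in\mathbb N$, let $F_k\subset X^m$ consist of the data for which $\|\bB(t)\|_{H^2}\le k\exp(t^{1/1000})$ for all $t\ge0$. By Proposition \ref{basic}, $F_k$ contains every element of $X^m$ which is a weak $H^2$ limit of a sequence in $F_k$. In particular $F_k$ is closed. It is also invariant under the translation $T_n$ by $n\ee_z$.

Suppose that $d_0+\mathcal U\subset F_k$ for some $d_0$ and some neighborhood $\mathcal U$ of zero, which we may take translation invariant. For $d\in\mathcal U$, the data $T_n(d_0+T_{-n}d)$ lie in $F_k$ and converge weakly to $d$. Hence $\mathcal U\subset F_k$. This contradicts Proposition \ref{inflate}, since $N^{996/1000}=o(N)$. So each $F_k$ is nowhere dense, and Baire's theorem applies.
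\end{proof}

The rest of this section proves Proposition \ref{inflate}. The density $\rho$ will be close to a step function with four nested, nearly cylindrical interfaces. Their slopes drive a long-lived shear flow which vanishes identically in the outermost layer. A weak periodic pattern placed in that layer is therefore almost frozen. The flow induced by this pattern turns a simple zero of the shear into a row of saddle points, as in Kelvin's cat's eyes. Near a saddle, particles carrying different values of $\rho$ approach each other exponentially fast.

\medskip\noindent\emph{Step 1. The data.} From now on constants are independent of $N$, and $X\lessapprox Y$ means $X\le C(\log N)^CY$. Set
\[
\ell=N^{62},\quad\Lambda=N^{150},\quad S=N^{96},\quad\sigma=N^{-90},\quad\delta=w=N^{-100},\quad\varepsilon=N^{-700}.
\]
Here $\sigma$, $\ell$ and $S$ are the strength, length and duration of the shear, and $\delta$ is the strength of the pattern. The interfaces have length of order $\Lambda$ and thickness $w$. The substitution
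\begin{equation}\label{scale}
\bu(t,x)=\varepsilon w\,\bU(\varepsilon w^2t,wx),\qquad\Pi(t,x)=\sqrt\varepsilon\,w^2\sqrt{\varrho(\varepsilon w^2t,wx)}
\end{equation}
turns \eqref{axi} into
\begin{equation}\label{scaled}
\varepsilon(\partial_s\bU+\bU\cdot\nabla\bU)+\nabla P=\Delta\bU-\varrho x_h,\qquad\partial_s\varrho+\bU\cdot\nabla\varrho=0,
\end{equation}
with $\nabla\cdot\bU=0$. We work with \eqref{scaled} for $0\le s\le S$.

We use the coordinate $y=r^2/2$, so that $x_h=\nabla y$ and $dx=dy\,dz\,d\theta$. A stream function $\Psi(y,z)$ vanishing at $y=0$ defines the divergence-free field
\[
\mathcal V[\Psi]=-r^{-1}\partial_z\Psi\,\ee_r+\partial_y\Psi\,\ee_z ,
\]
whose trajectories satisfy $\dot y=-\partial_z\Psi$, $\dot z=\partial_y\Psi$. The next lemma is proved in the Appendix. Sums over $i$ run from $1$ to $4$.

\begin{lem}\label{profile}
There exist $y_*\in(\frac45,\frac9{10})$, real numbers $c_i,d_i$, and functions $g\in C_c^\infty(3,4)$ and $\psi_0,\psi_1\in C^2[0,\infty)$, all independent of $N$, with the following properties.

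{\rm(a)} $\psi_0$ and $\psi_1$ are smooth on each interval $[i-1,i]$.

{\rm(b)} $\psi_0(0)=0$, $\psi_0'=y-y_*$ on $[0,1]$, and $\psi_0=0$ for $y\ge3$.

{\rm(c)} $\psi_1(y_*)=1$, and $\psi_1$ vanishes at $y=0,1,2,3$ and for $y\ge7/2$.

{\rm(d)} The field $\bV=\mathcal V[\sigma\psi_0+\delta\psi_1\cos z]$ solves
\begin{equation}\label{stokes}
-\Delta\bV+\nabla P_1=-\delta g(y)\sin z\;x_h-\sum_i(\sigma c_i+\delta d_i\cos z)\one_{\{y<i\}}\ee_z
\end{equation}
in $\mathbb R^3$, with a pressure satisfying $|P_1|\lesssim\delta\one_{\{y\le4\}}$.
\end{lem}

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The interfaces are the zero sets of $\phi_i=y-h_i(z)$, where
\[
h_i(z)=i+\int_0^z\chi(z'/\ell)(\sigma c_i+\delta d_i\cos z')\,dz'-5\big(1-\chi(z/\Lambda)\big).
\]
For $|z|\le2\ell$ we have $|h_i-i|\lesssim\sigma\ell=N^{-28}$ and $|h_i'|+|h_i''|\lesssim\sigma$. For $|z|\ge2\ell$ we have $|h_i'|\lesssim1/\Lambda$. For $|z|\ge2\Lambda$ we have $h_i'=0$ and $h_i\le-1/2$.

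Fix a smooth $\Theta:\mathbb R\to[0,1]$ with a smooth square root, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Fix $g_*\in C_c^\infty(0,1)$ equal to $1$ on $[\frac34,\frac{19}{20}]$. We take $\bU(0)=0$ and
\[
\varrho_0=\sum_i\Theta(\phi_i/w)+\vartheta_0,\qquad\vartheta_0=\chi(z/\ell)\big(\delta g(y)+\delta^2g_*(y)\big)\sin z .
\]
The term containing $g_*$ serves only to mark particles.

On $\{\phi_4>-2w\}$ we have $\varrho_0=\Theta(\phi_4/w)$, and on $\{\phi_4\le-w\}$ we have $\frac12\le\varrho_0\le5$. So $\sqrt{\varrho_0}$ is smooth, with derivatives of order $j$ of size $O(w^{-j})$. It is supported in
\[
Q=\{y\le5,\ |z|\le2\Lambda\}.
\]
By \eqref{scale}, $\|\bB_0^N\|_{H^m}^2\le C_m\varepsilon\Lambda/w\to0$ for every $m$, and $\|\Pi_0\|_\infty\to0$.

Let $n_i$ and $\vartheta$ be the transports by $\bU$ of $\Theta(\phi_i/w)$ and $\vartheta_0$. Then $\varrho=\sum_i n_i+\vartheta$, $0\le n_i\le1$ and $|\vartheta|\lesssim\delta n_4$.

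\medskip\noindent\emph{Step 2. Inertia is negligible.} Let $A=\Lambda S=N^{246}$. The energy law gives
\[
\varepsilon\|\bU\|_2^2+\int r^2\varrho\,dx+\int_0^s\|\nabla\bU\|_2^2\lesssim\Lambda,
\]
and hence $\|\varrho x_h\|_2^2\lesssim\Lambda$. As long as $\varepsilon\|\bU\|_3$ is small, we can test \eqref{scaled} with $-\Delta\bU$ and absorb the nonlinear term. This gives
\begin{equation}\label{crude}
\varepsilon\|\bU(s)\|_{H^1}^2+\int_0^s\big(\|\nabla\bU\|_{H^1}^2+\|\bU\|_\infty^2+\|\varepsilon\partial_s\bU\|_2^2\big)\lesssim A,
\end{equation}
where the last term is estimated from the equation. In turn \eqref{crude} implies $\varepsilon\|\bU\|_3\lesssim\sqrt{\varepsilon A}\to0$. So \eqref{crude} holds up to $s=S$.

Differentiate \eqref{scaled} in $s$ and test with $\partial_s\bU$. The nonlinear term is at most $C\varepsilon\|\bU\|_3\|\nabla\partial_s\bU\|_2^2$ and is again absorbed. Estimating the force as in \eqref{ft}, we get
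\[
\varepsilon\frac d{ds}\|\partial_s\bU\|_2^2+\|\nabla\partial_s\bU\|_2^2\lesssim\Lambda^2\|\bU\|_\infty^2 .
\]
Integrate from a time in $(0,1)$ at which $\|\varepsilon\partial_s\bU\|_2^2\lesssim A$. Since $\varepsilon\Lambda^2\le1$, this gives the first of the bounds
\begin{equation}\label{inertia}
\int_1^S\|\varepsilon\partial_s\bU\|_6^2\,ds\lesssim\varepsilon A,\qquad\int_0^S\|\varepsilon\bU\cdot\nabla\bU\|_3^2\,ds\lesssim\varepsilon A^2=N^{-208}.
\end{equation}
The second follows from \eqref{crude} and $\|\bU\cdot\nabla\bU\|_3\le\|\bU\|_6\|\nabla\bU\|_6$.

\medskip\noindent\emph{Step 3. An approximate velocity.} We cut off $\bV$ and correct its oscillating part so that it is tangent to the interfaces. Let $\oU=\mathcal V[\overline\Psi]$, where
\[
\overline\Psi=\chi(z/\ell)\Big[\sigma\psi_0(y)+\delta\cos z\Big(\psi_1(y)-\sum_i\chi\big(40(y-i)\big)\psi_1(h_i(z))\Big)\Big].
\]
This field is independent of time and is supported in $\{y\le4,\ |z|\le2\ell\}$. Since $\psi_1(i)=0$,
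\begin{equation}\label{close}
\|\oU\|_{W^{1,\infty}}\lesssim\sigma,\qquad\|\oU-\chi(z/\ell)\bV\|_{W^{1,\infty}}\lesssim\sigma/\ell+\delta\sigma\ell\lesssim N^{-128}.
\end{equation}
Consider $\oU\cdot\nabla\phi_i=-\partial_z\overline\Psi-h_i'\partial_y\overline\Psi$ for $|z|\le2\ell$. On $y=h_i(z)$ it equals $-\frac d{dz}[\sigma\chi(z/\ell)\psi_0(h_i(z))]$, which is $O(\sigma/\ell+\sigma^2)=O(\sigma/\ell)$. Its $y$-derivative is $O(\delta+\sigma/\ell+\sigma^2)=O(\delta)$. Hence
\begin{equation}\label{tangent}
|\oU\cdot\nabla\phi_i|\lesssim(\sigma/\ell+\delta|\phi_i|)\one_{\{|z|\le2\ell\}}.
\end{equation}

Put $\bv=\bU-\oU$. We have
\begin{equation}\label{trace}
\|\bv\|_{H^1(Q)}\lessapprox\|\nabla\bv\|_2 .
\end{equation}
Indeed, along a radial ray and for $r\le4$, $\Lambda\le r'\le2\Lambda$,
\[
|\bv(r)|^2\le2|\bv(r')|^2+2\log(2\Lambda/r)\int_0^\infty|\partial_r\bv(\tilde r)|^2\tilde r\,d\tilde r .
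\]
Average over $r'$ and integrate over $Q$. The first term contributes $C\Lambda^{-2}\int_{|x|\le3\Lambda}|\bv|^2\lesssim\|\bv\|_6^2$, and \eqref{trace} follows.

Define the residual
\[
\mathcal R=\int\nabla\oU:\nabla\bv+\sum_i\int\one_{\{y<i\}}h_i'v^z+\int\vartheta_0x_h\cdot\bv .
\]
Test \eqref{stokes} with $\chi(z/\ell)\bv$ and use \eqref{close}. The terms in which a derivative falls on the cutoff have coefficients $O(\sigma/\ell)$, and the marker has size $O(\delta^2)$. The region $|z|\ge\Lambda$ contributes $O(\Lambda^{-1/2})\|\bv\|_{L^2(Q)}$. Therefore
\begin{equation}\label{resid}
|\mathcal R|\lesssim(N^{-128}\ell^{1/2}+\Lambda^{-1/2})\|\bv\|_{H^1(Q)}\lessapprox N^{-75}\|\nabla\bv\|_2 .
\end{equation}

\medskip\noindent\emph{Step 4. The relative energy.} Let $\mu_i=n_i-\one_{\{\phi_i<0\}}$, and note that $\mu_i\phi_i=|\mu_i||\phi_i|$. We claim that
\[
\mathcal E=\frac\varepsilon2\|\bv\|_2^2+\sum_i\int\mu_i\phi_i\,dx
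\]
satisfies
\begin{equation}\label{rel}
\mathcal E(s)+\int_0^s\|\nabla\bv\|_2^2\lessapprox N^{-50},\qquad0\le s\le S .
\end{equation}
Initially $\mathcal E\lesssim\varepsilon+w^2\Lambda\lesssim N^{-50}$. By continuity, it is enough to prove \eqref{rel} as long as its left side is at most $N^{-49}$.

The field $\one_{\{\phi_i<0\}}\nabla\phi_i$ is the gradient of the compactly supported function $\min(\phi_i,0)$. Also $x_h=\nabla\phi_i+h_i'\ee_z$. Hence
\[
\frac d{ds}\int\mu_i\phi_i=\int\mu_i\bU\cdot\nabla\phi_i,\qquad\int n_ix_h\cdot\bv=\int\mu_i\bv\cdot\nabla\phi_i+\int n_ih_i'v^z .
\]
When we test \eqref{scaled} with $\bv$ and add the first identity, the terms $\mu_i\bv\cdot\nabla\phi_i$ cancel. We are left with
\[
\mathcal E'+\|\nabla\bv\|_2^2=J_1-J_2-J_3-J_4-\mathcal R,
\]
where
\begin{align*}
J_1&=\sum_i\int\mu_i\oU\cdot\nabla\phi_i,&J_2&=\sum_i\int(n_i-\one_{\{y<i\}})h_i'v^z,\\
J_3&=\int(\vartheta-\vartheta_0)x_h\cdot\bv,&J_4&=\varepsilon\int(\bU\cdot\nabla\oU)\cdot\bv .
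\end{align*}

Splitting at $|\phi_i|=a$ shows that, for any $a>0$,
\begin{equation}\label{vol}
\int_{|z|\le2\ell}|\mu_i|\,dx\lesssim\ell a+\mathcal E/a .
\end{equation}
Taking $a=N^{-56}$ and using \eqref{tangent}, we get $|J_1|\lesssim N^{-146}+\mathcal E/S$.

Outside $Q$ we have $\phi_i\gtrsim1+y$, so $\|(1+r)n_i\|_{L^{6/5}(Q^c)}^{6/5}\lesssim\mathcal E\le1$. Both $\vartheta_0$ and $\one_{\{y<i\}}h_i'$ vanish there. Thus $Q^c$ contributes at most $C\sigma\|\bv\|_6\lesssim N^{-90}\|\nabla\bv\|_2$ to $J_2$ and $J_3$.

Inside $Q$, \eqref{vol} with $a=\sigma\ell$ and the bound on $h_i-i$ give
\[
\big\|(n_i-\one_{\{y<i\}})h_i'\big\|_{L^2(Q)}\lesssim\sigma(\sigma\ell^2)^{1/2}+\Lambda^{-1/2}\lesssim N^{-73}.
\]
Next, $\psi_0$ vanishes on the support of $g$, so $|\oU\cdot\nabla\vartheta_0|\lesssim\delta^2$ everywhere. Since $(\partial_s+\bU\cdot\nabla)(\vartheta-\vartheta_0)=-(\oU+\bv)\cdot\nabla\vartheta_0$, we deduce from \eqref{trace} that
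\[
\|\vartheta-\vartheta_0\|_2\lessapprox S\delta^2\ell^{1/2}+\delta S^{1/2}N^{-49/2}\lesssim N^{-73}.
\]
Thus $|J_2|+|J_3|\lessapprox N^{-73}\|\nabla\bv\|_2$. Finally $|J_4|\lessapprox\varepsilon(\|\nabla\bv\|_2+\|\nabla\bv\|_2^2)$. Together with \eqref{resid}, these estimates yield
\[
\mathcal E'+\tfrac12\|\nabla\bv\|_2^2\le C\mathcal E/S+C(\log N)^CN^{-146}.
\]
Since $SN^{-146}=N^{-50}$, Gronwall's inequality proves \eqref{rel}.

\medskip\noindent\emph{Step 5. A region where $\bv$ is small in $C^1$.} Consider the sets
\[
\Sigma=\{|y-y_*|<\tfrac1{20},\ |z-z_0|<N^6\log N\},\qquad z_0\in2\pi\mathbb Z .
\]
The region $|z|\le\ell$ contains at least $cN^{56}/\log N$ disjoint sets of this kind. By \eqref{trace} and \eqref{rel}, we can fix one for which
\begin{equation}\label{good}
\int_0^S\|\bv\|_{H^1(\Sigma)}^2\,ds\lessapprox N^{-106}.
\end{equation}
In $\Sigma$ we have $\oU=\bV$ and $\varrho_0=4+\delta^2\sin z$.

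On $\Sigma$ the components of $\bv$ are functions of the two variables $(r,z)$, and $r\simeq1$. We use the planar inequality of Brezis--Gallouet type
\[
\|\bv\|_{L^\infty(\Sigma)}\lesssim\sqrt{\log K}\,\|\bv\|_{H^1(\Sigma)}+K^{-1}\|\bv\|_{H^2(\Sigma)},\qquad K\ge2 .
\]
It follows by extending from rectangles of unit length and splitting frequencies at $K$. With $K=N^{300}$, \eqref{crude} and \eqref{good} give
\begin{equation}\label{sup}
\int_0^S\|\bv\|_{L^\infty(\Sigma)}\,ds\lessapprox N^{-5}.
\end{equation}
So while a particle stays in $\Sigma$, its coordinate $y$ changes by $O(\delta S+N^{-4})=O(N^{-4})$, and $z$ changes by $O(\sigma S)=O(N^6)$. Let
\[
\Sigma_1=\{|y-y_*|<\tfrac1{40},\ |z-z_0|<2\},\qquad\Sigma_2=\{|y-y_*|<\tfrac1{80},\ |z-z_0|<1\}.
\]
Following trajectories backward, we see that a particle which is in $\Sigma_1$ at a time $s\le S$ has been in $\Sigma$ throughout $[0,s]$. In particular $|\varrho-4|\le\delta^2$ in $\Sigma_1$.

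In $\Sigma_1$ the right side of \eqref{stokes} is a gradient, and so is $4x_h$. At each time, $\bv$ therefore solves the stationary Stokes system in $\Sigma_1$ with the force
\[
{\bf F}=-(\varrho-4)x_h-\varepsilon(\partial_s\bU+\bU\cdot\nabla\bU).
\]
The planar Sobolev embedding and the interior estimate for the Stokes system \cite[Chapter IV]{Galdi} give
\[
\|\bv\|_{C^1(\Sigma_2)}\lesssim\|\bv\|_{W^{2,3}(\Sigma_2)}\lesssim\|\bv\|_{H^1(\Sigma_1)}+\|{\bf F}\|_{L^3(\Sigma_1)}.
\]
By \eqref{inertia} and \eqref{good}, we conclude that
\begin{equation}\label{C1}
\int_1^S\|\bv\|_{C^1(\Sigma_2)}^2\,ds\lessapprox N^{-106}.
\end{equation}

\medskip\noindent\emph{Step 6. The saddle.} Set $Y=N^5(y-y_*)$, $Z=z-z_0$ and $\tau=N^{-95}s$. The interval $1\le s\le S$ becomes $\tau_0\le\tau\le N$, where $\tau_0=N^{-95}$. Trajectories in $\Sigma_2$ satisfy
\[
\frac{dY}{d\tau}=\psi_1(y)\sin Z+N^{100}rv^r,\qquad\frac{dZ}{d\tau}=Y+N^{-5}\psi_1'(y)\cos Z+N^{95}v^z .
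\]
In the variables $\xi=Z+Y$ and $\eta=Z-Y$ this reads
\[
\xi'=\xi+G_1(\tau,\xi,\eta),\qquad\eta'=-\eta+G_2(\tau,\xi,\eta).
\]
Let $c>0$ be small. As $\psi_1(y_*)=1$, on the square $|\xi|,|\eta|\le2c$ we have
\[
|G_j|\lesssim c^3+\beta,\qquad|\nabla_{\xi,\eta}G_j|\lesssim c^2+\beta,\qquad\beta(\tau)=N^{-5}+N^{100}\|\bv\|_{C^1(\Sigma_2)} .
\]
By \eqref{C1}, $\int_{\tau_0}^N\beta^2d\tau\lessapprox N^{-1}$. Hence $\int_{\tau_0}^Ne^{-|\tau-\tau'|/2}\beta(\tau')\,d\tau'\to0$ uniformly in $\tau$.

Fix $c$ small and then take $N$ large. For each sign, consider the Lyapunov--Perron equations
\[
\xi(\tau)=-\int_\tau^Ne^{\tau-\tau'}G_1\,d\tau',\qquad\eta(\tau)=\pm ce^{\tau_0-\tau}+\int_{\tau_0}^\tau e^{\tau'-\tau}G_2\,d\tau' .
\]
For continuous paths in the square, both integrals are at most $c/4$ in absolute value, and the right sides define a contraction in the supremum norm. We obtain two particle trajectories, which we place in the same meridian half-plane. Their distance $d(\tau)$ in the $(\xi,\eta)$-plane satisfies
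\[
d(\tau)\le2ce^{\tau_0-\tau}+C\int_{\tau_0}^Ne^{-|\tau-\tau'|}\big(c^2+\beta(\tau')\big)d(\tau')\,d\tau' .
\]
Multiplying by $e^{\tau/2}$ and taking the supremum, we can absorb the integral. Thus $d(N)\lesssim e^{-N/2}$.

At $s=1$ the two particles have $\pm Z\in[3c/8,5c/8]$. By Step 5 they started in $\Sigma$, and by \eqref{sup} they moved by $o(1)$ during $0\le s\le1$. The values of $\varrho$ which they carry therefore differ by at least a constant times $\delta^2$. At $s=S$ they are at distance $O(e^{-N/2})$, so the values of $r\sqrt\varrho$ also differ by at least a constant times $\delta^2$.

We return to the original variables by \eqref{scale}. The time $S$ becomes $S/(\varepsilon w^2)=N^{996}$, and all scaling factors are powers of $N$. The embedding $H^2\subset C^{1/2}$ gives
\[
\|\bB^N(N^{996})\|_{H^2}\gtrsim N^{-C}e^{N/4}.
\]
This proves Proposition \ref{inflate} and completes the proof of Theorem \ref{lower}.\qed

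\section{Appendix}

\begin{proof}[Proof of Lemma \ref{profile}]
We begin with the shear. Let $b$ be continuous and affine between consecutive integers, with $b(0)=0$, $b(1)=1$, $b(2)=-1$ and $b=0$ on $[3,\infty)$. Put
\[
W(y)=-\int_y^\infty\frac{b(y')}{y'}\,dy',\qquad\psi_0(y)=\int_0^yW .
\]
Since $\int_0^3W=-\int_0^3b=0$, the function $\psi_0$ vanishes for $y\ge3$. Direct integration gives $W=y-y_*$ on $[0,1]$, with $y_*=3\log(4/3)=0.863\ldots$. Also
\[
\Delta W=(2yW')'=2b'=\sum_ic_i\one_{\{y<i\}},\qquad(c_1,c_2,c_3,c_4)=(6,-6,2,0).
\]
This is the part of \eqref{stokes} proportional to $\sigma$.

For the other part, let $\mathcal L=\partial_y^2-\frac1{2y}$ and $\mathcal A\psi=\mathcal L(2y\mathcal L\psi)$. Power series give entire functions $f_1=y+O(y^2)$ and $f_2=O(y^2)$, with nonnegative coefficients, such that $\mathcal Lf_1=0$ and $2y\mathcal Lf_2=f_1$. Both solve $\mathcal Af=0$. Since $(f_2'f_1-f_2f_1')'=f_1^2/(2y)>0$, the ratio $f_2/f_1$ is strictly increasing for $y>0$. Hence some linear combination $f$ of $f_1$ and $f_2$ satisfies $f(0)=f(1)=0$ and $f(y_*)=1$.

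For $j=1,2$, let $k_j$ vanish on $[0,j]$ and solve $\mathcal Ak_j=0$ for $y>j$, with $k_j=k_j'=k_j''=0$ and $k_j'''=1$ at $y=j+$. The function $2y\mathcal Lk_j$ is annihilated by $\mathcal L$ and starts at $y=j$ with value zero and positive slope. It is therefore positive for $y>j$, and then so is $k_j$. We can thus choose first $a_1$ and then $a_2$ so that $f+a_1k_1+a_2k_2$ vanishes at $y=2$ and $y=3$.

Let $\psi_1$ be this function multiplied by a smooth cutoff equal to $1$ for $y\le13/4$ and to $0$ for $y\ge7/2$. Then $\psi_1\in C^2$, and (a) and (c) hold. Moreover, in the sense of distributions on $(0,\infty)$,
\[
\mathcal A\psi_1=-g+\sum_id_i\,\partial_y\one_{\{y<i\}}
\]
for some $g\in C_c^\infty(3,4)$ and constants $d_i$, with $d_3=d_4=0$. Set
\[
p_1=(2y\mathcal L\psi_1)'-\sum_id_i\one_{\{y<i\}} .
\]
This function is bounded, vanishes for $y\ge4$, and satisfies $p_1'-\mathcal L\psi_1=-g$. A computation gives
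\[
\Delta\mathcal V[\psi_1\cos z]=(\mathcal L\psi_1)\sin z\;x_h+(2y\mathcal L\psi_1)'\cos z\;\ee_z .
\]
All these fields are smooth across the axis. Hence \eqref{stokes} holds with $P_1=\delta p_1(y)\sin z$.
\end{proof}

\end{document}
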